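# The whirl crystal quotient by elementary Galois theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lam and Pylyavskyy proved that the quotient of a product of $m$ basic affine geometric crystals by the birational $R$-matrix is a crystal of band matrices in the unipotent loop group. We give a short, self-contained proof. One kernel computation shows that the function field of the product is the splitting field of a polynomial of degree $m$ over the function field of the band matrices. The invariant field and the Yang–Baxter relation then follow together. The same computation gives a short proof of the stronger theorem on polynomial invariants.

## 1. Introduction

### 1.1 Notation

Fix $n\ge2$ and $m\ge1$. Superscripts in parentheses and crystal indices are read modulo $n$.

A *periodic matrix* is a $\mathbb Z\times\mathbb Z$ matrix with $A_{i+n,j+n}=A_{ij}$ that vanishes far below the diagonal. Let $U$ be the group of upper unitriangular periodic matrices $Y=(y_{ij})$ over $\mathbb C$. Let $U^{\le m}\cong\mathbb C^{mn}$ be the subset where $y_{ij}=0$ for $j-i>m$.

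Let $T$ be the shift matrix, $T_{ij}=\delta_{i+1,j}$. Let $u_k(t)$ be the identity matrix plus entries $t$ at the positions $(i,i+1)$ with $i\equiv k$. The *whirl* $M(z)$ of $z=(z^{(1)},\dots,z^{(n)})$ is the identity matrix plus entries $z^{(r)}$ at the positions $(r,r+1)$. Put $p(z)=z^{(1)}\cdots z^{(n)}$.

For $x=(x_1,\dots,x_m)\in(\mathbb C^n)^m$, write $p_i=p(x_i)$ and
$$\mu(x)=M(x_1)\cdots M(x_m)\in U^{\le m}.$$
The $mn$ coordinates of $\mu$ are the *loop elementary symmetric functions*
$$E_r^{(s)}=\mu(x)_{s,s+r}=\sum_{i_1<\dots<i_r}x_{i_1}^{(s)}x_{i_2}^{(s+1)}\cdots x_{i_r}^{(s+r-1)},\qquad 1\le r\le m.$$
Put $K=\mathbb C(E_r^{(s)})\subset L=\mathbb C(x_i^{(r)})$.

**The $R$-matrix** [Y]. The substitution $s_j$ replaces $(a,b)=(x_j,x_{j+1})$ by $(a',b')$, where
$$a'^{(r)}=b^{(r+1)}\frac{\kappa_{r+1}}{\kappa_r},\qquad b'^{(r)}=a^{(r-1)}\frac{\kappa_{r-1}}{\kappa_r},\qquad \kappa_r=\sum_{s=0}^{n-1}\prod_{t=1}^{s}b^{(r+t)}\prod_{t=s+1}^{n-1}a^{(r+t)}.\tag{1}$$

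**Geometric crystals.** Let $(C_{jk})$ be the Cartan matrix of type $A_{n-1}^{(1)}$. A geometric crystal has rational functions $\varepsilon_k$, $\varphi_k$, $\gamma_k=\varphi_k/\varepsilon_k$ and rational $\mathbb C^*$-actions $e_k^c$ such that:

- (G1) the domain of $e_k^1$ is dense;
- (G2) $\gamma_j\circ e_k^c=c^{C_{kj}}\gamma_j$;
- (G3) $\varepsilon_k\circ e_k^c=c^{-1}\varepsilon_k$;
- (G4) $e_j^ce_k^{c'}=e_k^{c'}e_j^c$ if $C_{jk}=0$;
- (G5) $e_j^ce_k^{cc'}e_j^{c'}=e_k^{c'}e_j^{cc'}e_k^c$ if $C_{jk}=-1$.

Let $X=X_1\times\dots\times X_m$ with $X_i=(\mathbb C^*)^n$. As in [LP], $\varphi_k(x_i)=x_i^{(k+i-1)}$ and $\varepsilon_k(x_i)=x_i^{(k+i)}$, and $e_k^c$ multiplies these two coordinates by $c$ and $c^{-1}$ respectively. Products are formed as follows. If $\varphi_k,\varepsilon_k$ take the values $\varphi,\varepsilon$ at $z$ and $\varphi',\varepsilon'$ at $z'$, then
$$\varphi_k(z,z')=\frac{\varphi\varphi'}{\varphi'+\varepsilon},\quad \varepsilon_k(z,z')=\frac{\varepsilon\varepsilon'}{\varphi'+\varepsilon},\quad e_k^c(z,z')=(e_k^{c^+}z,\,e_k^{c/c^+}z'),\quad c^+=\frac{c\varphi'+\varepsilon}{\varphi'+\varepsilon}.\tag{2}$$
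For $Y\in U$ define
$$\varphi_k(Y)=\frac{y_{k,k+m}}{y_{k+1,k+m}},\quad \varepsilon_k(Y)=\frac{y_{k+1,k+m+1}}{y_{k+1,k+m}},\quad e_k^cY=u_k\big((c-1)\varphi_k\big)\,Y\,u_{k+m}\big((c^{-1}-1)\varepsilon_k\big).\tag{3}$$

### 1.2 The theorems

The main theorem of [LP] (Theorems 3.1 and 4.1–4.3 and Corollary 4.4 there) is the following.

**Theorem A.**

1. *The $s_j$ generate a faithful action of $S_m$ on $L$, and $L^{S_m}=K$. The $E_r^{(s)}$ are algebraically independent, so $\mu$ identifies $\mathbb C[U^{\le m}]$ with $\mathbb C[E_r^{(s)}]$.*
2. *Formulas (3) make $U$ a geometric crystal, and $U^{\le m}$ is a subcrystal.*
3. *The map $\mu:X\to U^{\le m}$ respects $\varphi_k$, $\varepsilon_k$ and $e_k^c$, and $S_m$ acts on $X$ by crystal automorphisms.*

*Thus $U^{\le m}$ is the quotient of the geometric crystal $X$ by $S_m$.*

We also prove the "fundamental theorem of loop symmetric functions", which [LP] announces without proof.

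**Theorem B.** *We have $L^{S_m}\cap\mathbb C[x]=\mathbb C[E_r^{(s)}]$ and $L^{S_m}\cap\mathbb Z[x]=\mathbb Z[E_r^{(s)}]$.*

### 1.3 Previous proofs

The difficulty in Theorem A is the bound $[L:K]\le m!$. In [LP] it is drawn from a count of factorizations at positive real points, quoted from the theory of total positivity in loop groups [LP1, Corollary 6.4, Proposition 8.2]. That the $s_j$ define an $S_m$-action by crystal automorphisms is also quoted. The verification of the axioms on all of $U$ is omitted.

Lam [La] describes the proof of Theorem B as significantly harder than that of the classical theorem on symmetric functions. A proof appears in an appendix to [BFPS], written with Lam. It shows that the leading monomial of a polynomial invariant is dominant, using a separate analysis of the case of two factors. These are the simplest earlier proofs that I know.

Several ideas used below are due to others.

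- Recovering a factor of a matrix polynomial at a root of its determinant is classical; see [O]. Unique refactorization is used to establish properties of $R$-matrices in [O], [KOTY] and [F]. Lemma 1 is a lemma of this kind, phrased with quasi-periodic sequences as in [I, §2]. Etingof [E] gives another direct proof of the Yang–Baxter relation.
- The crystal structure on lower triangular matrices and its multiplicativity are due to Berenstein and Kazhdan [BK]; see [F] for loop groups. The cancellation in §4.3 is the one used there and in [LP].

### 1.4 What is new

The statements are known. The contribution is the proofs, and to my knowledge the following two arguments are new.

1. We use the recovery of factors as a *rationality* statement: $L$ is the splitting field of $\prod_i(\lambda-p_i)$ over $K$. Theorem A(1) then has the textbook proof of the theorem on symmetric rational functions. It needs no positivity, no passage from point counts to degrees, and no prior knowledge of the braid relations.
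2. We deduce Theorem B from the fact that $\mu$ contracts no hypersurface. After Lemma 1, this only has to be checked at one point, the matrix $(I-T)^m$.

In addition, a single $3\times3$ argument proves (G5) for $U^{\le m}$, for $U$, and for the semi-infinite crystal of [LP].

The proof of Theorem A occupies §§2–4 and uses only linear algebra and basic field theory. Sections 5 and 6 are supplements. No result of the papers cited above is assumed.

## 2. Recovering the factors

Work over any field. For $\lambda\ne0$, let
$$V_\lambda=\{(v_r)_{r\in\mathbb Z}:\ v_r=(-1)^n\lambda\,v_{r+n}\text{ for all }r\}.$$
This space has coordinates $v_1,\dots,v_n$. A product $Y$ of whirls acts on it by an $n\times n$ matrix whose entries are integer polynomials in $\lambda^{-1}$ and the $y_{ij}$.

A single whirl acts by $(M(z)v)_r=v_r+z^{(r)}v_{r+1}$. Only the identity and one $n$-cycle contribute to its determinant, which is $1-p(z)/\lambda$. Hence
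$$\lambda^m\det\big(\mu(x)|_{V_\lambda}\big)=\prod_{i=1}^m(\lambda-p_i).\tag{4}$$
If $p(z)\neq0$, the kernel of $M(z)$ on $V_{p(z)}$ is the line of solutions of $v_r=-z^{(r)}v_{r+1}$. A nonzero $v$ on this line has no zero entry, and
$$z^{(r)}=-v_r/v_{r+1}.\tag{5}$$

**Lemma 1.** *If $p_1,\dots,p_m$ are distinct, then $x$ is uniquely determined by $Y=\mu(x)$ and the ordered list $(p_1,\dots,p_m)$. Its coordinates lie in the field $F$ generated by the $y_{ij}$ and the $p_i$.*

*Proof.* The case $m=1$ is clear. Let $m>1$, and suppose first that $p_m\ne0$. The factors $M(x_1),\dots,M(x_{m-1})$ are invertible on $V_{p_m}$, so on this space
$$\ker Y=\ker M(x_m).$$
This line is the kernel of a known matrix over $F$, so it has a generator with entries in $F$. By (5), $x_m$ is determined and lies in $F^n$. Now apply induction to $YM(x_m)^{-1}$, whose entries lie in $F$.

If $p_m=0$, then $p_1\ne0$. The anti-automorphism $(y_{ij})\mapsto(y_{-j,-i})$ reverses the order of the whirls and permutes the coordinates of each. This reduces us to the first case. ∎

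## 3. The invariant field: proof of Theorem A(1)

By (4), the polynomial $\prod_i(\lambda-p_i)$ has coefficients in $K$. Lemma 1, applied over $L$ to the tuple of indeterminates, gives
$$L=K(p_1,\dots,p_m).$$
So $L/K$ is a finite Galois extension, and its Galois group embeds in $S_m$ by permuting the $p_i$. In particular $K$ has transcendence degree $mn$ over $\mathbb C$, so its $mn$ generators $E_r^{(s)}$ are algebraically independent.

It remains to show that $s_j$ is an element of this Galois group and acts as the transposition $(j,j+1)$. In the notation of (1), telescoping gives
$$a^{(r)}\kappa_r-b^{(r+1)}\kappa_{r+1}=p(a)-p(b).$$
The right side does not depend on $r$. Equating the left sides for $r$ and $r-1$ gives the first identity below, and the other three are immediate from (1):
$$a'^{(r)}+b'^{(r)}=a^{(r)}+b^{(r)},\qquad a'^{(r)}b'^{(r+1)}=a^{(r)}b^{(r+1)},\qquad p(a')=p(b),\qquad p(b')=p(a).$$
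The first two say that $M(a')M(b')=M(a)M(b)$. So the substitution $s_j:\mathbb C[x]\to L$ fixes every $E_r^{(s)}$. Its image then has transcendence degree $mn$, so it is injective. It therefore extends to a $K$-embedding $L\to L$, which is an automorphism because $L/K$ is finite. The last two identities show that it acts on the $p_i$ as $(j,j+1)$.

These transpositions generate $S_m$. Hence the $s_j$ generate $\operatorname{Gal}(L/K)\cong S_m$, they satisfy the Coxeter relations, and their fixed field is $K$. ∎

## 4. The crystal structure

### 4.1 Removing the shift

Matrices named $A$, $B$ or $W$ will always carry the structure (3) with $m$ replaced by $0$:
$$\varphi_k(A)=\frac{A_{kk}}{A_{k+1,k}},\quad \varepsilon_k(A)=\frac{A_{k+1,k+1}}{A_{k+1,k}},\quad e_k^cA=u_k\big((c-1)\varphi_k\big)\,A\,u_k\big((c^{-1}-1)\varepsilon_k\big).\tag{6}$$
We have $(YT^{-m})_{ij}=y_{i,j+m}$ and $u_{k+m}(t)T^{-m}=T^{-m}u_k(t)$. So the substitution $A=YT^{-m}$ turns (3) into (6). A matrix $Y\in U$ lies in $U^{\le m}$ exactly when $A$ is lower triangular.

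Call the submatrix in rows and columns $k,k+1$ the *$k$-block*. The matrix $u_k(t)$ is block diagonal, and its only nontrivial blocks are the $k$-block and its translates by multiples of $n$. Multiplying $2\times2$ matrices shows that $e_k^c$ acts on the $k$-block by
$$A_{k+1,k}\begin{pmatrix}\varphi_k&w\\1&\varepsilon_k\end{pmatrix}\longmapsto A_{k+1,k}\begin{pmatrix}c\varphi_k&w\\1&c^{-1}\varepsilon_k\end{pmatrix}.\tag{7}$$

### 4.2 Proof of Theorem A(2)

The operator $e_k^c$ is defined where $y_{k+1,k+m}\ne0$, a dense subset of both $U$ and $U^{\le m}$. This gives (G1).

It preserves $U$, which is a group. If $A$ is lower triangular, the only entries of $e_k^cA$ above the diagonal that could be nonzero are at $(k,k+1)$ and its translates. These vanish by (7). So $e_k^c$ preserves $U^{\le m}$.

Formula (7) gives (G3). Since $(c-1)c'+(c'-1)=cc'-1$, and likewise for $c^{-1},c'^{-1}$, it also gives $e_k^ce_k^{c'}=e_k^{cc'}$.

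The operator $e_k^c$ changes only the rows $\equiv k$ and the columns $\equiv k+1$ of $A$. So (7) describes its whole effect on the diagonal, and (G2) follows from $\gamma_j=A_{jj}/A_{j+1,j+1}$. If $C_{jk}=0$, then $e_k^c$ fixes the $j$-block, $e_j^c$ fixes the $k$-block, and $u_j$ commutes with $u_k$. This gives (G4).

For (G5) we may assume that $n\ge3$ and that the two indices are $1$ and $2$. The subgroups $u_1,u_2$ generate a copy of the group $N$ of $3\times3$ upper unitriangular matrices. Each side of (G5) acts as $A\mapsto uAv$ with $u,v\in N$.

Consider the submatrix of $A$ in rows and columns $1,2,3$. Its six entries on or below the diagonal transform among themselves, and only they enter $\varphi_1,\varepsilon_1,\varphi_2,\varepsilon_2$. So $(u,v)$ can be computed from the matrix of these six entries,
$$B=\begin{pmatrix}d_1&0&0\\ b_1&d&0\\ g&b_2&d_3\end{pmatrix}.$$
Thus (G5) follows from the next lemma.

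**Lemma 2.** *Applied to $B$, the words $e_1^ce_2^{cc'}e_1^{c'}$ and $e_2^{c'}e_1^{cc'}e_2^{c}$ produce the same pair $(u,v)$ whenever both are defined.*

*Proof.* The pairs are rational functions of $B,c,c'$, so we may take these generic.

The corner minors $g$ and $\Delta=b_1b_2-gd$ are invariant under $N\times N$. So at every step $b_1b_2=q(d)$, where $q(t)=\Delta+gt$ is a fixed polynomial. By (7), $e_1^c$ fixes $b_1$ and divides $d$ by $c$, while $e_2^c$ fixes $b_2$ and multiplies $d$ by $c$. Hence $e_2^c$ multiplies $b_1$ by $q(cd)/q(d)$.

The middle entry runs through $d,\ d/c',\ cd,\ d$ under the first word, and through $d,\ cd,\ d/c',\ d$ under the second. So both words multiply $b_1$ by $q(cd)/q(d/c')$. Both fix $g$, $d$ and $b_1b_2$, multiply $d_1$ by $cc'$, and divide $d_3$ by $cc'$. They therefore give the same matrix $uBv$.

Finally, $uBv$ determines $(u,v)$. Indeed, Gaussian elimination puts the generic matrix $B$ in $NDN$ with $D$ invertible and antidiagonal. The action of $N\times N$ on this orbit is free, because $DND^{-1}$ is lower unitriangular and so meets $N$ trivially. ∎

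### 4.3 Proof of Theorem A(3)

Put $W_i=T^{i-1}M(x_i)T^{-i}$, so that
$$\mu(x)T^{-m}=W_1\cdots W_m.$$
The matrix $W_i$ is lower bidiagonal, with $(W_i)_{rr}=x_i^{(r+i-1)}$ and ones below the diagonal. Such matrices form the set $U^{\le1}T^{-1}$, which is stable under $e_k^c$ by §4.2. By (7), the map $x_i\mapsto W_i$ carries the crystal structure of $X_i$ to (6).

By induction on $m$, it now suffices to show that multiplication of lower triangular matrices $A,A'$ carries (2) to (6). Their $k$-blocks multiply, and
$$\begin{pmatrix}\varphi&0\\1&\varepsilon\end{pmatrix}\begin{pmatrix}\varphi'&0\\1&\varepsilon'\end{pmatrix}=\begin{pmatrix}\varphi\varphi'&0\\ \varphi'+\varepsilon&\varepsilon\varepsilon'\end{pmatrix}.$$
This gives the formulas for $\varphi_k(AA')$ and $\varepsilon_k(AA')$. In the product $(e_k^{c^+}A)(e_k^{c/c^+}A')$, the two inner factors $u_k$ cancel, because their parameters add up to
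$$(\varepsilon+c\varphi')/c^+-(\varepsilon+\varphi')=0.$$
The outer parameters are
$$(c^+-1)\varphi=(c-1)\varphi_k(AA'),\qquad (c^+/c-1)\varepsilon'=(c^{-1}-1)\varepsilon_k(AA').$$
So the product is $e_k^c(AA')$. Thus $\mu$ respects $\varphi_k,\varepsilon_k,e_k^c$. In particular $\varphi_k$ and $\varepsilon_k$ lie in $K=L^{S_m}$.

On $X$, the operator $e_k^c$ fixes every $p_i$. So for generic $x$, the points $e_k^cs_jx$ and $s_je_k^cx$ have the same image under $\mu$ and the same list $(p_i)$. By Lemma 1 they are equal. The same argument lifts the relations among the $e_k^c$ from $U^{\le m}$ to $X$, so we did not need to assume that $X$ is a geometric crystal. This completes the proof of Theorem A. ∎

## 5. Polynomial invariants: proof of Theorem B

We use the fibre dimension theorem [M, Chapter I, §8]: for a dominant morphism $H\to Z$ of irreducible varieties, every component of every nonempty fibre has dimension at least $\dim H-\dim Z$.

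Regard $\mu$ as a polynomial map $\mathbb C^{mn}\to\mathbb C^{mn}$. We need two facts about its fibres.

**(i)** *If the $p_i$ are distinct at $x$, the fibre through $x$ is finite.* By (4), the list $(p_i)$ is constant on the fibre up to order. Now apply Lemma 1.

**(ii)** *The point $x^*$ with all coordinates $-1$ is alone in its fibre.* Suppose $\mu(x)=\mu(x^*)=(I-T)^m$. By (4), $p_m=(-1)^n$, so $V_{p_m}$ is the space of $n$-periodic sequences. On this space $T^n=I$, so $T$ is diagonalizable. Therefore
$$\ker M(x_m)\subset\ker(I-T)^m=\ker(I-T),$$
which consists of the constant sequences. By (5), $x_m=(-1,\dots,-1)$. Cancel this factor and repeat.

Now let $P\in\mathbb C[x]$ be invariant. By Theorem A(1), $f\circ\mu=P\cdot(h\circ\mu)$ for coprime polynomials $f,h$ with $h\neq0$. Suppose that $h$ is not constant. Then neither is $h\circ\mu$, so it vanishes on an irreducible hypersurface $H$.

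The image $\mu(H)$ lies in $\{f=h=0\}$, which has dimension at most $mn-2$. So every point of $H$ lies in an infinite fibre. By (i), $H\subset\{p_i=p_j\}$ for some $i\ne j$. The polynomial $p_i-p_j$ is irreducible, being linear in $x_i^{(1)}$ with coprime coefficients. Hence $H=\{p_i=p_j\}$, which contains $x^*$. This contradicts (ii). So $h$ is constant and $P\in\mathbb C[E_r^{(s)}]$.

For integer coefficients, order monomials lexicographically, with the coordinates of $x_1$ first, then those of $x_2$, and so on (compare [BFPS]). The leading term of $E_r^{(s)}$ is $x_1^{(s)}\cdots x_r^{(s+r-1)}$. These $mn$ monomials generate the group of Laurent monomials, so they are multiplicatively independent. Thus distinct monomials in the $E_r^{(s)}$ have distinct leading terms, each with coefficient $1$.

So the leading term of a nonzero $P\in\mathbb C[E_r^{(s)}]\cap\mathbb Z[x]$ is that of an integer multiple of one such monomial. Subtract this multiple and use induction on the leading monomial. ∎

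## 6. The semi-infinite crystal

Lemma 2 also gives [LP, Theorem 3.2]. Let $U^\infty$ be the set of $Y\in U$ for which all the limits
$$\varphi_k(Y)=\lim_{l\to\infty}\frac{y_{k,k+l}}{y_{k+1,k+l}},\qquad \varepsilon_k(Y)=\lim_{l\to\infty}\frac{y_{k-l,k+1}}{y_{k-l,k}}$$
exist and are nonzero. (Nonvanishing is implicit in [LP], whose proof divides by these limits.)

**Proposition.** *The maps $e_k^cY=u_k((c-1)\varphi_k)\,Y\,u_k((c^{-1}-1)\varepsilon_k)$ are $\mathbb C^*$-actions on $U^\infty$ satisfying (G2)–(G5).*

*Proof.* Write $[\,\cdot\,]$ for the indicator of a condition. Put $\alpha=[i\equiv k](c-1)\varphi_k$ and $\beta=[j\equiv k+1](c^{-1}-1)\varepsilon_k$. The entries of $e_k^cY$ are
$$y'_{ij}=y_{ij}+\alpha y_{i+1,j}+\beta y_{i,j-1}+\alpha\beta y_{i+1,j-1}.$$
Let $j-i\to\infty$ with the residues of $i$ and $j$ fixed. By periodicity,
$$y'_{ij}/y_{ij}\longrightarrow(1+\alpha/\varphi_i)(1+\beta/\varepsilon_{j-1})=c^{[i\equiv k]-[j\equiv k+1]}.$$
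So $e_k^c$ preserves $U^\infty$. It multiplies $\varphi_k$ and $\varepsilon_{k+1}$ by $c$, divides $\varphi_{k-1}$ and $\varepsilon_k$ by $c$, and fixes the other limits. The action law and (G2)–(G4) follow as in §4.2.

For (G5), again with indices $1,2$ and $n\ge3$, take the matrix $B$ with
$$d=1,\quad b_1=1/\varepsilon_1,\quad b_2=1/\varphi_2,\quad d_1=\varphi_1b_1,\quad d_3=\varepsilon_2b_2,\quad g=b_1b_2.$$
It has the same $\varphi_1,\varepsilon_1,\varphi_2,\varepsilon_2$ as $Y$. Since $\Delta=0$, at every step $e_1^c$ divides $b_2$ by $c$ and $e_2^c$ multiplies $b_1$ by $c$. So the four quantities transform for $B$ exactly as they do for $Y$. Each word therefore produces the same pair $(u,v)$ for $Y$ as for $B$, and Lemma 2 applies. ∎
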